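\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\davg}{\bar d}
\DeclareMathOperator{\diam}{diam}

\title{The diameter of the uniform spanning tree of graphs\\ with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

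\begin{document}
\maketitle

\begin{abstract}
We prove that the uniform spanning tree of any connected simple graph on $n$ vertices has diameter $O(\sum_v\deg(v)^{-1/2})$, with a Gaussian upper tail at scale $\sqrt n$. For minimal degree $d$ this gives the bound $O(n/\sqrt d)$, which is optimal for every $d$. As a consequence we find the optimal dependence on both the density and the error probability in the theorem of Alon, Nachmias and Shalev on dense graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite connected graph and let $\UST(G)$ be its \defn{uniform spanning tree}, a sample from the uniform measure on the spanning trees of $G$. In this paper we bound the \defn{diameter} of $\UST(G)$, that is, the length of its longest path, using only the degrees of $G$. No density, regularity or expansion is assumed.

On the complete graph $K_n$ the diameter is of order $\sqrt n$. Its limit law was found by Szekeres \cite{Sze83}, and a Gaussian upper tail that is uniform in $n$ is a special case of a theorem of Addario-Berry, Devroye and Janson \cite{ADJ13}. For other graphs, Aldous \cite{Ald90} and Chung, Horn and Lu \cite{CHL12} gave bounds that depend on the spectral gap. Michaeli, Nachmias and Shalev \cite{MNS21} established the order $\sqrt n$ on high dimensional graphs; see \cite{PR04,ArNS24} for scaling limits in that setting. Recently Cai \cite{Cai26} proved that the expected distance between two random vertices of the tree is at least $\sqrt n-1$ on every transitive graph.

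Less is known when the only hypothesis concerns the degrees. Alon, Nachmias and Shalev \cite[Theorem 1.1]{ANS22} proved that if the minimal degree is at least $\delta n$, then with probability at least $1-\eps$ the diameter is within a factor $C(\delta,\eps)$ of $\sqrt n$. The constant that their proof guarantees is doubly exponential in $1/\delta$. Archer and Shalev \cite{AS24} identified the scaling limit when, in addition, the graphs converge to a connected graphon. For $d$-regular graphs with $d\to\infty$, Nachmias and Peres \cite[Section 7]{NP22} showed that the diameter is $o(n)$ with high probability, and its maximal order appears among their open problems. Our main result applies to every degree sequence. For $G=(V,E)$ put
\[
S(G)=\sum_{v\in V}\frac1{\sqrt{\deg(v)}},
\]
and note that $S(G)\ge\sqrt n$ when $G$ is simple.

\begin{theorem}\label{thm:main}
There is a universal constant $C<\infty$ such that for every connected simple graph $G$ on $n\ge2$ vertices and every $t\ge0$,
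\[
\pr\Big(\diam(\UST(G))> C\big(S(G)+t\sqrt n\big)\Big)\le e^{-t^2}.
\]
In particular, $\E\diam(\UST(G))=O(S(G))$, which is $O(n/\sqrt d)$ if all degrees are at least $d$.
\end{theorem}

A chain of cliques attains the order $n/\sqrt d$ for every $1\le d<n$, and there are $d$-regular examples as well (Section \ref{sec:sharp}). Hence $n/\sqrt d$ is the maximal order of the diameter over $d$-regular graphs.

The proof does not decompose the graph and uses no mixing estimates. It reveals the tree one generation at a time and follows the effective conductance from the current generation to an auxiliary vertex. The main tool, Lemma \ref{lem:key}, says that revealing a generation tends to increase this conductance, whatever the bottlenecks of the graph.

We complement Theorem \ref{thm:main} with a much easier lower bound.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ such that for every connected simple graph $G=(V,E)$ on $n\ge2$ vertices with average degree $\davg=2|E|/n$, and every $t\ge1$,
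\[
\pr\Big(\diam(\UST(G))\le c\sqrt{\davg}\,/\,t\Big)\le e^{-t^2}.
\]
\end{theorem}

Taking $t^2=\log(2/\eps)$ in the two theorems gives the following form of \cite[Theorem 1.1]{ANS22}.

\begin{corollary}\label{cor:dense}
There is a universal constant $C<\infty$ such that for all $\delta\in(0,1)$ and $\eps\in(0,1/3]$, every connected simple graph $G$ on $n$ vertices with all degrees at least $\delta n$ satisfies
\[
\pr\left(\frac1C\sqrt{\frac{\delta n}{\log(1/\eps)}}\le\diam(\UST(G))\le C\sqrt{\Big(\frac1\delta+\log\frac1\eps\Big)n}\right)\ge1-\eps .
\]
\end{corollary}

\begin{remark}
In Corollary \ref{cor:dense} the parameters $\delta$ and $\eps$ may depend on $n$. For every fixed pair $(\delta,\eps)$, both bounds are best possible up to a universal factor as $n\to\infty$; see Section \ref{sec:sharp}.
\end{remark}

\begin{remark}
By Jensen's inequality $\sqrt{\davg}\ge n/S(G)$. So the diameter is typically of order $\sqrt n$ whenever $S(G)=O(\sqrt n)$, a condition that allows small degrees. It holds, for instance, if the $i$-th smallest degree is at least $\delta i$ for every $i$, with $\delta>0$ fixed.
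\end{remark}

\subsection{Preliminaries}\label{sec:prelim}

We write $\deg(v,U)$ for the number of edges joining a vertex $v$ to a set $U$. A \defn{network} $N$ is a finite connected multigraph with positive conductances $c(e)$, and a graph is regarded as a network with unit conductances. The weight of a spanning tree is the product of its conductances. We denote the total weight of all spanning trees by $\tau(N)$, and $\UST(N)$ is a spanning tree drawn with probability proportional to its weight. The network $N/W$ is obtained by identifying the vertices of $W$, keeping parallel edges and discarding loops. The effective resistance between $u$ and $v$ is denoted by $\cR_N(u,v)$, and its reciprocal is the effective conductance.

Besides Rayleigh's monotonicity principle, we use the following standard facts; see \cite[Chapters 2 and 4]{LP}.

\begin{lemma}\label{lem:facts}
Let $N$ be a network and let $u\ne v$ be vertices of $N$.
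\begin{enumerate}
\item We have $\cR_N(u,v)=\tau(N/\{u,v\})/\tau(N)$. This is also the $(u,u)$ entry of the inverse of the matrix obtained from the Laplacian of $N$ by deleting the row and column of $v$.
\item An edge $e$ joining $u$ and $v$ belongs to $\UST(N)$ with probability $c(e)\cR_N(u,v)$.
\item Given that some edges are present and some others are absent, the rest of $\UST(N)$ is the $\UST$ of the network in which the former are contracted and the latter are deleted.
\item The indicators of two distinct edges in $\UST(N)$ have non-positive covariance. Hence the number of tree edges in any fixed set of edges has variance at most its mean.
\end{enumerate}
\end{lemma}

The next statement follows from the negative association theorem of Feder and Mihail \cite{FM92}. See \cite[Lemma 10.3]{LP}, and \cite[Section 1.1]{ANS22} for the weighted form.

\begin{lemma}\label{lem:dom}
Let $N$ be a network obtained from a network $H$ by adding vertices and edges. Then the two trees can be coupled so that $\UST(N)\cap E(H)\subseteq\UST(H)$.
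\end{lemma}

For Theorem \ref{thm:lower} we also need \defn{Wilson's algorithm} \cite{Wil96}. It begins with a tree consisting of one vertex and goes through the other vertices in any order. From each of them it runs the network random walk until the current tree is hit, and adds the loop-erasure of the walk to the tree. The output has the law of $\UST(N)$.

A number is \defn{dyadic} if it belongs to $\{1,2,4,\ldots\}$.

\subsection{Proof outline and organization}

Root the tree, reveal its first $k$ generations, and join each unrevealed vertex to a new vertex $\partial$ by an edge of conductance $\kappa$. When the next generation is revealed, the effective conductance from the current generation to $\partial$ changes for two reasons. First, some edges are contracted and others are deleted. In Section \ref{sec:cond} we show that this produces a multiplicative gain of order $1/\kappa$ when $\kappa$ is matched to the number of edges leaving the generation. Second, the newly revealed vertices give up their edges to $\partial$, which is a loss of exactly $\kappa$ per vertex.

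The conductance is smallest when the exploration ends, so the gains must be paid for by the losses. This bounds the number of generations matched to each $\kappa$. In Section \ref{sec:explore} we make this precise, and we bound the sum of the losses over all dyadic $\kappa$ by means of the degrees that the vertices still have when they are discovered. In Section \ref{sec:proof} we count the generations that are matched to no $\kappa$ and deduce Theorem \ref{thm:main}. That section also contains the proof of Theorem \ref{thm:lower} and the examples.

Several ingredients come from earlier work. That the effective conductance is a martingale when a \emph{wired} forest is explored is due to Morris \cite{Mor03} and to Lyons, Morris and Schramm \cite{LMS08}. Here this martingale serves as the density of an unwired measure with respect to the wired one, and the gain comes from the Hellinger distance between the two. The auxiliary vertex was introduced in \cite{Wil96} and used in \cite{PR04,MNS21,ANS22}, and our proof of Theorem \ref{thm:lower} is a repeated-trials version of its use in those papers. Bounding the height of a tree by the time that a breadth-first exploration spends at each scale is the approach of Addario-Berry \cite{AB19} to Galton--Watson trees.

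\section{Effective conductance and the edges at the root}\label{sec:cond}

In this section $H$ is a finite connected loopless multigraph on a vertex set $U\sqcup\{\rho\}$ such that $H[U]$ is simple. For $y\in U$, let $q(y)$ be the number of edges joining $y$ to $\rho$, and let $D(y)$ be the degree of $y$ in $H$. Put
\[
B=\sum_{y\in U}q(y),\qquad \mu=\sum_{y\in U}\frac{q(y)}{D(y)}.
\]

\begin{definition}\label{def:cond}
Given $\kappa\ge1$ and $a>0$, let $N$ be the network obtained from $H$ by adding a vertex $\partial$, an edge of conductance $\kappa$ from $\partial$ to each $y\in U$, and an edge of conductance $a$ from $\partial$ to $\rho$. We denote by $\cC=\cC_{\kappa,a}(H)$ the effective conductance between $\rho$ and $\partial$ in $N$.

Let $E_\rho$ be the set of edges of $H$ at $\rho$. A set $A\subseteq E_\rho$ is \defn{admissible} if it contains no two parallel edges. For such $A$, let $N_A$ be obtained from $N$ by contracting $A$ and deleting $E_\rho\setminus A$, and let $\cC^+(A)$ be the effective conductance between $\rho$ and $\partial$ in $N_A$.
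\end{definition}

The goal of this section is the following estimate.

\begin{lemma}\label{lem:key}
Let $A=\UST(H)\cap E_\rho$. Then
\begin{equation}\label{eq:key1}
\E\big[\cC/\cC^+(A)\big]\le1 .
\end{equation}
If in addition $B\ge a$ and $q(y)\le\kappa$ for all $y\in U$, then
\begin{equation}\label{eq:key2}
\E\sqrt{\cC/\cC^+(A)}\le1-\frac1{512(2\mu+1)} .
\end{equation}
\end{lemma}

\subsection{Preliminary estimates on voltages and resistances}

Let $\varphi$ be the voltage on $N$ with $\varphi(\rho)=0$ and $\varphi(\partial)=1$. Evaluating the total current at $\rho$ and at $\partial$ gives
\begin{equation}\label{eq:current}
\cC=a+\sum_{y\in U}q(y)\varphi(y)=a+\kappa\sum_{y\in U}(1-\varphi(y)).
\end{equation}

\begin{claim}\label{cl:voltage}
Let $z>0$ and suppose that $q(y)\le z$ for all $y\in U$. Then $\varphi\ge\kappa/(\kappa+z)$ on $U$, and
\[
a+\frac{\kappa B}{\kappa+z}\le\cC\le a+B .
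\]
\end{claim}

\begin{proof}
The case $U=\varnothing$ is trivial. Otherwise let $y$ minimize $\varphi$ over $U$. Since $\varphi$ is harmonic at $y$,
\[
q(y)\varphi(y)-\kappa(1-\varphi(y))=\sum_{y'\in U,\ y'\sim y}(\varphi(y')-\varphi(y))\ge0 .
\]
Thus $\varphi(y)\ge\kappa/(\kappa+z)$. The bounds on $\cC$ follow from this, from $\varphi\le1$ and from \eqref{eq:current}.
\end{proof}

Let $N^\circ=N/\{\rho,\partial\}$ be the wired network. We keep the name $\rho$ for the identified vertex.

\begin{claim}\label{cl:resist}
For every $y\in U$,
\[
\cR_{N^\circ}(y,\rho)\le\frac2{D(y)}\qquad\text{and}\qquad
\cR_N(y,\rho)=\cR_{N^\circ}(y,\rho)+\frac{\varphi(y)^2}{\cC}.
\]
\end{claim}

\begin{proof}
As $H[U]$ is simple, $y$ has $D(y)-q(y)$ distinct neighbors in $U$. Each of them provides a two-edge path from $y$ to $\partial$ of conductance $\kappa/(\kappa+1)\ge1/2$. In $N^\circ$ these paths and the $q(y)$ edges of $H$ from $y$ to $\rho$ are in parallel, so Rayleigh's principle gives the first assertion.

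Let $\Delta$ be the Laplacian of $H$ without the row and column of $\rho$, and let $g=(\Delta+\kappa I)^{-1}$. Then $\cR_{N^\circ}(y,\rho)=g(y,y)$, and the restriction of $\varphi$ to $U$ is $\kappa g\ind$. The Laplacian of $N$ without the row and column of $\rho$ is
\[
\begin{pmatrix}\Delta+\kappa I&-\kappa\ind\\-\kappa\ind^{\mathsf T}&a+\kappa|U|\end{pmatrix}.
\]
The Schur complement of its upper left block is $a+\kappa|U|-\kappa\sum_{y\in U}\varphi(y)$, which equals $\cC$ by \eqref{eq:current}. By block inversion, the $(y,y)$ entry of the inverse is $g(y,y)+\varphi(y)^2/\cC$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $\pr_H$, $\pr_N$ and $\pr_\circ$ for the laws of the intersection $A$ of $E_\rho$ with $\UST(H)$, $\UST(N)$ and $\UST(N^\circ)$ respectively, and similarly for expectations. All three are supported on admissible sets. For admissible $A$ the network $N_A$ is connected, since $\partial$ is adjacent to all its other vertices, and
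\[
\pr_N(A)=\frac{\tau(N_A)}{\tau(N)},\qquad
\pr_\circ(A)=\frac{\tau(N_A/\{\rho,\partial\})}{\tau(N/\{\rho,\partial\})}.
\]
So by Lemma \ref{lem:facts}(1),
\[
f(A):=\frac{\pr_N(A)}{\pr_\circ(A)}=\frac{\cC^+(A)}{\cC}.
\]
By Rayleigh's principle $f$ is increasing in $A$. Lemma \ref{lem:dom} therefore gives, for every $p>0$,
\begin{equation}\label{eq:change}
\E_H[f^{-p}]\le\E_N[f^{-p}]=\E_\circ[f^{1-p}] .
\end{equation}
The case $p=1$ is \eqref{eq:key1}. For $p=1/2$, using $\E_\circ f=1$, the right side of \eqref{eq:change} equals $1-\eta/2$, where
\[
\eta=\E_\circ\big[(\sqrt f-1)^2\big].
\]

We bound $\eta$ from below by comparing the size of $A$ under $\pr_N$ and $\pr_\circ$. Let $m=\E_\circ|A|$ and $\theta=\E_N|A|-m$. By Lemma \ref{lem:facts}(2) and Claim \ref{cl:resist},
\[
m\le2\mu\qquad\text{and}\qquad\theta=\frac1\cC\sum_{y\in U}q(y)\varphi(y)^2 .
\]
We have $\theta\le1$ by \eqref{eq:current}. Under the additional assumptions, Claim \ref{cl:voltage} gives $\varphi\ge1/2$ on $U$ and $\cC\le2B$, so $\theta\ge1/8$. Next, by Lemma \ref{lem:facts}(4),
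\[
\E_\circ\big[(|A|-m)^2\big]\le m,\qquad\E_N\big[(|A|-m)^2\big]\le m+\theta+\theta^2\le m+2 .
\]
Since $\theta=\E_\circ[(f-1)(|A|-m)]$ and $(\sqrt f+1)^2\le2f+2$, the Cauchy--Schwarz inequality yields
\[
\frac1{64}\le\theta^2\le\eta\,\E_\circ\big[(\sqrt f+1)^2(|A|-m)^2\big]\le\eta(4m+4)\le4\eta(2\mu+1).
\]
Thus $\eta/2\ge1/(512(2\mu+1))$, which proves \eqref{eq:key2}.
\end{proof}

\section{Breadth-first exploration of the uniform spanning tree}\label{sec:explore}

Fix a connected simple graph $G=(V,E)$ on $n\ge2$ vertices and a vertex $o$, and let $\cT=\UST(G)$. The $k$-th \defn{generation} $Z_k$ is the set of vertices at distance $k$ from $o$ in $\cT$. Put
\[
z_k=|Z_k|,\qquad U_k=\bigcup_{i>k}Z_i,\qquad h=\max\{k:Z_k\ne\varnothing\},
\]
so that $\diam(\cT)\le2h$. Let $\cF_k$ be the $\sigma$-algebra generated by the subtree of $\cT$ on $Z_0\cup\dots\cup Z_k$. The event $\{k<h\}=\{U_k\ne\varnothing\}$ belongs to $\cF_k$.

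For $k\le h$ let $H_k=G[Z_k\cup U_k]/Z_k$, and call the identified vertex $\rho$. The ways of completing the revealed subtree to a spanning tree with the same generations $Z_0,\ldots,Z_k$ are exactly the spanning trees of $H_k$. Hence, given $\cF_k$, the unrevealed edges of $\cT$ are distributed as $\UST(H_k)$. For $y\in U_k$ let
\[
q_k(y)=\deg(y,Z_k),\qquad D_k(y)=\deg(y,Z_k\cup U_k).
\]
Note that $q_k(y)\le z_k$ because $G$ is simple. We will use the $\cF_k$-measurable quantities
\[
B_k=\sum_{y\in U_k}q_k(y),\quad
\mu_k=\sum_{y\in U_k}\frac{q_k(y)}{D_k(y)},\quad
\nu_k=\sum_{y\in U_k}\frac{q_k(y)}{D_k(y)^{3/2}},\quad
x_k=\frac{z_k^{3/2}}{\sqrt{B_k+z_k^2}},
\]
and we set $X=\sum_{k=0}^hx_k$. For orientation, if every vertex of $Z_k$ has about $d\ge z_k$ neighbors in $U_k$, then $x_k$ is about $z_k/\sqrt d$.

Suppose that $k<h$. Apply Definition \ref{def:cond} to $H=H_k$, and let $A$ be the set of edges of $\cT$ between $Z_k$ and $Z_{k+1}$. Contracting $A$ and deleting the other edges of $H_k$ at $\rho$ turns $H_k$ into $H_{k+1}$, and the edges from $Z_{k+1}$ to $\partial$ become edges from $\rho$ to $\partial$. Therefore
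\begin{equation}\label{eq:step}
\cC^+(A)=\cC_{\kappa,a}(H_{k+1})+\kappa z_{k+1}.
\end{equation}
Lemma \ref{lem:key} applies to this quantity conditionally on $\cF_k$, for any $\cF_k$-measurable $\kappa\ge1$ and $a>0$.

In Section \ref{sec:residual} we bound $\sum_k\mu_k$ and $\sum_k\nu_k$, and in Section \ref{sec:collapse} we bound $X$. In Section \ref{sec:good} we count the generations to which \eqref{eq:key2} applies.

\subsection{Residual degrees}\label{sec:residual}

The \defn{residual degree} of $y\in Z_{k+1}$ is $d^*(y)=D_k(y)$, and we put $d^*(o)=\deg(o)$. Thus $1\le d^*(y)\le\deg(y)$. Define
\[
\Omega=\sum_{y\in V}\frac1{\sqrt{d^*(y)}},\qquad\Lambda=\sum_{y\in V}\log\frac{\deg(y)}{d^*(y)}.
\]

\begin{lemma}\label{lem:residual}
We have $\E e^{\Omega}\le e^{4S(G)}$ and $\E e^{\Lambda/2}\le2^n$.
\end{lemma}

\begin{proof}
For each $y\in V$ let $f_y$ be a positive non-increasing function on $\{1,\ldots,\deg(y)\}$, and put $\bar f_y(s)=s^{-1}\sum_{i=1}^sf_y(i)$. We will show that
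\begin{equation}\label{eq:product}
\E\prod_{y\in V}f_y(d^*(y))\le\prod_{y\in V}\bar f_y(\deg(y)).
\end{equation}
This suffices, because $\sum_{i=1}^si^{-1/2}\le2\sqrt s$. Indeed, for $f_y(s)=\exp(s^{-1/2})\le1+2s^{-1/2}$ we get $\bar f_y(\deg(y))\le1+4\deg(y)^{-1/2}$, and for $f_y(s)=(\deg(y)/s)^{1/2}$ we get $\bar f_y(\deg(y))\le2$.

To prove \eqref{eq:product} we reveal one edge at a time. In stage $k$, go through the vertices $y\in U_k$ in a fixed order, and query the edges from $y$ to $Z_k$ until one is found to be in $\cT$ or none is left. In the first case we say that $y$ becomes \emph{attached}. For an unattached $y\ne o$, let $s(y)$ be the number of edges at $y$ that have not been queried. For an attached $y$, let $s^*(y)$ be the value of $s(y)$ just before the successful query. At the start of stage $k$ we have $s(y)=D_k(y)$ for all $y\in U_k$, so $s^*(y)\le d^*(y)$. Consider the process
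\[
\prod_{y\text{ attached}}f_y(s^*(y))\prod_{y\ne o\text{ unattached}}\bar f_y(s(y)).
\]

Suppose that the next query is made from $y$, and write $s=s(y)$. All edges at $y$ that were queried earlier are absent. So once the known edges of $\cT$ are contracted and the known non-edges are deleted, $y$ is a vertex of degree $s$, and its effective resistance to any other vertex is at least $1/s$. By parts (2) and (3) of Lemma \ref{lem:facts}, the query succeeds with conditional probability $p\ge1/s$. Only the factor of $y$ can change. If $s=1$, then $p=1$ and this factor keeps its value. If $s\ge2$, then $f_y(s)\le\bar f_y(s-1)$, so its new value has conditional mean
\[
pf_y(s)+(1-p)\bar f_y(s-1)\le\frac1sf_y(s)+\frac{s-1}s\bar f_y(s-1)=\bar f_y(s).
\]
The process is thus a supermartingale, and after at most $|E|$ queries every $y\neq o$ is attached. Now \eqref{eq:product} follows, since $f_y(d^*(y))\le f_y(s^*(y))$ for $y\ne o$ and $f_o(\deg(o))\le\bar f_o(\deg(o))$.
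\end{proof}

\begin{claim}\label{cl:sums}
We have $\sum_{k<h}\nu_k\le3\Omega$ and $\sum_{k<h}\mu_k\le n+\Lambda$.
\end{claim}

\begin{proof}
Let $y\in Z_{m+1}$, so that $y\in U_k$ exactly when $k\le m$. We have $D_0(y)=\deg(y)$ and $D_{k+1}(y)=D_k(y)-q_k(y)$ for $k<m$. Also $q_m(y)\le D_m(y)=d^*(y)$. Hence for $\alpha>0$,
\[
\sum_{k=0}^m\frac{q_k(y)}{D_k(y)^\alpha}\le\int_{d^*(y)}^{\deg(y)}s^{-\alpha}\,ds+d^*(y)^{1-\alpha}.
\]
Take $\alpha=3/2$ and $\alpha=1$, and sum over $y$.
\end{proof}

\subsection{Generations rarely collapse}\label{sec:collapse}

The residual degree of $y\in Z_k$ counts edges to $Z_{k-1}$, whereas $x_k$ does not. The difference matters only if generation $k$ is much smaller than its predecessor, and we control this possibility with \eqref{eq:key1}.

\begin{lemma}\label{lem:X}
For all $u,w>0$,
\[
\pr\Big(X>44\,\Omega+\frac{3n}w+3uw\Big)\le e^{-u}.
\]
\end{lemma}

\begin{proof}
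Let $\Omega_k=\sum_{y\in Z_k}d^*(y)^{-1/2}$, which is $\cF_k$-measurable, and put $z_{-1}=0$. For $0\le k\le h$ we have $\sum_{y\in Z_k}d^*(y)\le B_k+z_k^2+z_kz_{k-1}$. By Jensen's inequality,
\[
\Omega_k\ge\frac{z_k^{3/2}}{\sqrt{B_k+z_k^2+z_kz_{k-1}}}.
\]
Call $k\in\{0,\ldots,h\}$ a \emph{collapse} if $B_k+z_k^2\le z_kz_{k-1}/2$. Then $0$ is not a collapse, and
\begin{equation}\label{eq:nocollapse}
x_k\le\sqrt3\,\Omega_k\qquad\text{if $k$ is not a collapse.}
\end{equation}

If $k$ is a collapse, then $z_k\le z_{k-1}/2$. Moreover $x_k\le\sqrt{z_k}$ always holds. So if $k+1,\ldots,k+m$ are all collapses, then
\[
x_{k+1}+\dots+x_{k+m}\le\sqrt{z_k}\sum_{i\ge1}2^{-i/2}\le3\sqrt{z_k}\le3\min\{\sqrt{z_k},w\}+\frac{3z_k}w .
\]
Let $\xi_k=\min\{\sqrt{z_k},w\}$ if $k<h$, the index $k$ is not a collapse and $k+1$ is a collapse. Let $\xi_k=0$ otherwise. Splitting the collapses into maximal runs, we obtain
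\begin{equation}\label{eq:Xbound}
X\le2\Omega+\frac{3n}w+3\sum_k\xi_k .
\end{equation}

Now condition on $\cF_k$, assume that $k<h$, and take $\kappa=z_k$ and $a=z_k^2$. By Claim \ref{cl:voltage} we have $\cC_{\kappa,a}(H_k)\ge(B_k+z_k^2)/2$. If $k+1$ is a collapse, then \eqref{eq:step} and the same claim give
\[
\cC^+(A)\le z_k^2+B_{k+1}+z_kz_{k+1}\le z_k^2+\tfrac32z_kz_{k+1}\le2z_k^2 .
\]
By \eqref{eq:key1} and Markov's inequality,
\[
\pr(k+1\text{ is a collapse}\mid\cF_k)\le\frac{4z_k^2}{B_k+z_k^2}\le\frac{4z_k}{\sqrt{B_k+z_k^2}}=\frac{4x_k}{\sqrt{z_k}} .
\]
Together with \eqref{eq:nocollapse}, this shows that $\E[\xi_k\mid\cF_k]\le7\Omega_k$ for every $k$. The variable $\xi_k$ is $\cF_{k+1}$-measurable and lies in $[0,w]$. As $e^s\le1+2s$ on $[0,1]$, we have $\E[e^{\xi_k/w}\mid\cF_k]\le e^{14\Omega_k/w}$, and hence
\[
\E\exp\Big(\frac1w\Big(\sum_k\xi_k-14\Omega\Big)\Big)\le1 .
\]
So $\sum_k\xi_k\le14\Omega+uw$ with probability at least $1-e^{-u}$, and the lemma follows from \eqref{eq:Xbound}.
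\end{proof}

\subsection{The number of good generations}\label{sec:good}

From now on $\kappa$ is dyadic and $a=\kappa^3$. For $k\le h$ we abbreviate $\cC_k^\kappa=\cC_{\kappa,\kappa^3}(H_k)$.

\begin{definition}\label{def:good}
An index $k\in\{0,\ldots,h-1\}$ is \defn{$\kappa$-good} if
\[
z_k\le\kappa,\qquad B_k\ge\kappa^3\qquad\text{and}\qquad\mu_k\le2\kappa .
\]
Let $I_\kappa$ be the number of $\kappa$-good indices. The \defn{loss} at scale $\kappa$ is
\[
L_\kappa=\sum_{k=1}^h\log\Big(1+\frac{\kappa z_k}{\cC_k^\kappa}\Big).
\]
\end{definition}

\begin{lemma}\label{lem:good}
For every dyadic $\kappa$ and every $s>0$,
\[
\pr\big(I_\kappa>2560\,\kappa(L_\kappa/2+s)\big)\le e^{-s}.
\]
\end{lemma}

\begin{proof}
For $k<h$ let
\[
M_k=\Big(\frac{\cC^\kappa_k}{\cC^\kappa_{k+1}+\kappa z_{k+1}}\Big)^{1/2}\exp\Big(\frac{\ind\{k\text{ is $\kappa$-good}\}}{2560\,\kappa}\Big),
\]
and let $M_k=1$ for $k\ge h$. Then $M_k$ is $\cF_{k+1}$-measurable, and we claim that $\E[M_k\mid\cF_k]\le1$. If $k<h$ is not $\kappa$-good, this follows from \eqref{eq:step}, \eqref{eq:key1} and Jensen's inequality. If $k$ is $\kappa$-good, it follows from \eqref{eq:step} and \eqref{eq:key2}, since $q_k\le z_k\le\kappa$, $B_k\ge a$ and $512(2\mu_k+1)\le2560\kappa$. Consequently $\E\prod_{k<n}M_k\le1$.

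The product telescopes:
\[
\prod_{k<n}M_k=\Big(\frac{\cC_0^\kappa}{\cC_h^\kappa}\Big)^{1/2}\exp\Big(\frac{I_\kappa}{2560\,\kappa}-\frac{L_\kappa}2\Big).
\]
Since $U_h=\varnothing$, we have $\cC_h^\kappa=\kappa^3\le\cC_0^\kappa$. Markov's inequality completes the proof.
\end{proof}

Every generation contributes to the loss at every scale. The next claim shows that summing over the scales does not cost a logarithmic factor.

\begin{claim}\label{cl:loss}
We have $\sum_{\kappa\text{ dyadic}}\kappa L_\kappa\le30X+7h^{1/3}X^{2/3}$.
\end{claim}

\begin{proof}
Fix $1\le k\le h$. Write $z=z_k$, $B=B_k$, $x=x_k$ and $Q=B+z^2$, so that $x^2=z^3/Q$. Let $\ell_\kappa=\kappa\log(1+\kappa z/\cC_k^\kappa)$. It is enough to prove that
\begin{equation}\label{eq:oneloss}
\sum_{\kappa\text{ dyadic}}\ell_\kappa\le30x+7x^{2/3},
\end{equation}
because $\sum_{k=1}^hx_k^{2/3}\le h^{1/3}X^{2/3}$ by H\"older's inequality.

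First consider $\kappa>z$. Claim \ref{cl:voltage} gives $\cC_k^\kappa\ge\kappa^3+B/2\ge(\kappa^3+Q)/2$, so $\ell_\kappa\le2z\min\{\kappa^2/Q,\,1/\kappa\}$. Summing the two geometric series on either side of $Q^{1/3}$, we get
\[
\sum_{\kappa>z}\ell_\kappa\le2z\Big(\frac43+2\Big)Q^{-1/3}\le7x^{2/3}.
\]

Next consider $\kappa\le z$. Now Claim \ref{cl:voltage} gives $\cC_k^\kappa\ge\kappa^3+\kappa B/(2z)$, so
\begin{equation}\label{eq:smallscale}
\ell_\kappa\le\kappa\log\Big(1+\frac z{\kappa^2+B/(2z)}\Big).
\end{equation}
Let $b=\sqrt{Q/z}$, so that $x=z/b$ and $b^2\ge z$. By \eqref{eq:smallscale} we have $\ell_\kappa\le z/\kappa$, so the scales $b<\kappa\le z$ contribute at most $2z/b=2x$. For the scales $\kappa\le\min\{b,z\}$ there are two cases.
\begin{itemize}
\item If $B\ge z^2$, then $B/(2z)\ge b^2/4$. So $\ell_\kappa\le4\kappa z/b^2$, and these scales contribute at most $8z/b=8x$.
\item If $B<z^2$, then $b^2\le2z$, that is, $b\le2x$. Using $\log(1+s)\le4s^{1/4}$ in \eqref{eq:smallscale} gives $\ell_\kappa\le4\kappa^{1/2}z^{1/4}\le4\sqrt{\kappa b}$. So these scales contribute at most $4b/(1-2^{-1/2})\le14b\le28x$.
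\end{itemize}
Adding the contributions proves \eqref{eq:oneloss}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The upper bound}

It remains to count the generations that are not good at any scale.

\begin{claim}\label{cl:height}
For every dyadic $w$,
\[
h\le\sum_{\kappa\le w}I_\kappa+3X+3\Omega+\frac{2n+\Lambda}w,
\]
where the sum is over dyadic $\kappa$.
\end{claim}

\begin{proof}
By Claim \ref{cl:sums} and the identity $\sum_kz_k=n$, all but at most $3X+3\Omega+(2n+\Lambda)/w$ of the indices $k\in\{0,\ldots,h-1\}$ satisfy
\[
x_k\le1/3,\qquad\nu_k\le1,\qquad z_k\le w,\qquad\mu_k\le w .
\]
Fix such a $k$. The first condition reads $B_k+z_k^2\ge9z_k^3$, so $B_k^{1/3}\ge2z_k$. By H\"older's inequality and the second condition, $\mu_k\le B_k^{1/3}\nu_k^{2/3}\le B_k^{1/3}$. Let $\kappa$ be the largest dyadic number not exceeding $\min\{w,B_k^{1/3}\}$, so that $B_k\ge\kappa^3$. If $\kappa=w$, then $k$ is $\kappa$-good by the last two conditions. Otherwise $2\kappa>B_k^{1/3}\ge\max\{2z_k,\mu_k\}$, and again $k$ is $\kappa$-good.
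\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u=t^2+2$ and $K=S(G)+\sqrt{nu}$. Since $S(G)\ge\sqrt n$, we have $K\le3S(G)+t\sqrt n$. It therefore suffices to show that $h$ is at most a universal multiple of $K$ with probability at least $1-e^{-t^2}$. If $u>n$ this is trivial, as $h<n<K$. Assume that $u\le n$, and let $w$ be the dyadic number with $w\le\sqrt{n/u}<2w$. Then
\begin{equation}\label{eq:params}
u\le uw\le K\qquad\text{and}\qquad n/w\le2K .
\end{equation}

By Lemmas \ref{lem:residual} and \ref{lem:X}, each of the inequalities
\[
\Omega\le4S(G)+u,\qquad\Lambda\le4n,\qquad X\le44\,\Omega+\frac{3n}w+3uw
\]
fails with probability at most $e^{-u}$. For the second one we used $2^ne^{-2n}\le e^{-n}\le e^{-u}$. By Lemma \ref{lem:good}, the inequalities
\[
I_\kappa\le2560\,\kappa\big(L_\kappa/2+u+\log(w/\kappa)\big)
\]
hold for all dyadic $\kappa\le w$, except with probability at most $e^{-u}\sum_{\kappa\le w}\kappa/w\le2e^{-u}$. The total probability of failure is at most $5e^{-u}\le e^{-t^2}$.

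Suppose that all of these inequalities hold. By \eqref{eq:params}, each of $\Omega$, $X$ and $(2n+\Lambda)/w$ is at most a universal multiple of $K$. Also,
\[
\sum_{\kappa\le w}\kappa\big(u+\log(w/\kappa)\big)\le2uw+2w\le4K .
\]
Claims \ref{cl:height} and \ref{cl:loss} now give
\[
h\le C_1K+C_1h^{1/3}K^{2/3}
\]
for a universal constant $C_1$. If $h>K$, the right side is at most $2C_1h^{1/3}K^{2/3}$, and so $h\le(2C_1)^{3/2}K$. This proves the tail bound. The bound on the expectation follows by integrating over $t$ and using $\sqrt n\le S(G)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $r\ge1$ be an integer and let $m=\lfloor\davg/(64r^2)\rfloor$. We first prove that
\begin{equation}\label{eq:lower}
\pr(\diam(\UST(G))<r)\le2(9/10)^m .
\end{equation}
We may assume that $m\ge1$. Form a network $N$ by joining each $v\in V$ to a new vertex $\partial$ with conductance $\deg(v)/r$. At each step the random walk on $N$ jumps to $\partial$ with probability $p=1/(r+1)$, and otherwise moves as the simple random walk on $G$.

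Let $Y^1,\ldots,Y^m$ be independent simple random walks on $G$, started from the stationary distribution $\pi(v)=\deg(v)/(2|E|)$. Let $\zeta_1,\ldots,\zeta_m$ be independent of the walks and of each other, with $\pr(\zeta_i\ge j)=(1-p)^j$ for $j\ge0$. Run Wilson's algorithm on $N$ with root $\partial$, using $Y^i_0,\ldots,Y^i_{\zeta_i},\partial$, stopped when it hits the current tree, as the $i$-th walk. Then finish the algorithm in any order. Put
\[
W_i=\{Y^l_j:1\le l\le i,\ 0\le j\le\zeta_l\},
\]
so that the tree built from the first $i$ walks has its vertices in $W_i\cup\{\partial\}$.

Say that walk $i$ \emph{succeeds} if $r\le\zeta_i<2r$ and the vertices $Y_0^i,\ldots,Y^i_{2r-1}$ are distinct and lie outside $W_{i-1}$. If some walk succeeds, then $\UST(N)\cap E$ contains a path of length $r$. In the coupling of Lemma \ref{lem:dom}, so does $\UST(G)$.

Since $(1-p)^r\in[1/e,1/2]$, we have $\pr(r\le\zeta_i<2r)\ge1/5$. Since $G$ is simple, $\pi(v)\le1/\davg$ for all $v$, and for $j<j'$,
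\[
\pr(Y^i_{j'}=Y^i_j)\le\E\big[1/\deg(Y^i_{j'-1})\big]=1/\davg .
\]
Hence, given the previous walks, on the event $|W_{i-1}|\le\davg/(8r)$ walk $i$ succeeds with probability at least
\[
\frac15\Big(1-\frac{2r^2}{\davg}-\frac{2r|W_{i-1}|}{\davg}\Big)\ge\frac1{10}.
\]
So the probability that no walk succeeds and $|W_m|\le\davg/(8r)$ is at most $(9/10)^m$. On the other hand, $|W_m|\le\sum_i(\zeta_i+1)$ and $\E e^{p(\zeta_i+1)/2}=p/(e^{-p/2}-1+p)\le2$. As $p\ge1/(2r)$, it follows that
\[
\pr\big(|W_m|>\davg/(8r)\big)\le2^m\exp\big(-\davg/(32r^2)\big)\le e^{-m}.
\]
This proves \eqref{eq:lower}.

Now let $\ell=c\sqrt{\davg}/t$. If $\ell<1$, the event in the theorem is empty. Otherwise take $r=\lfloor\ell\rfloor+1\le2\ell$, so that $m\ge t^2/(256c^2)-1$. If $c$ is a small enough universal constant, the right side of \eqref{eq:lower} is at most $e^{-t^2}$ for all $t\ge1$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

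The graphs below are the natural ones, and we do not claim them as new; compare \cite[Section 7]{NP22}. Let $R_m$ be the distance between two fixed distinct vertices in $\UST(K_m)$. By the formula of Meir and Moon \cite{MM70}, $\pr(R_m>\ell)=\prod_{i=2}^{\ell+1}(1-i/m)$ for integers $0\le\ell<m$. In particular $\pr(R_m\le\ell)\le2\ell^2/m$, and for fixed $s>0$,
\begin{equation}\label{eq:clique}
\pr(R_m\le\sqrt m/4)\le\frac18,\qquad\lim_{m\to\infty}\pr(R_m\ge s\sqrt m)=e^{-s^2/2}.
\end{equation}

\paragraph{The term $S(G)$.} Take disjoint cliques of arbitrary sizes $m_1,\ldots,m_k\ge2$. Choose distinct vertices $a_i,b_i$ in the $i$-th clique, and add the edges $b_ia_{i+1}$ for $i<k$. The resulting graph $G$ has $S(G)\le\sqrt2\sum_i\sqrt{m_i}$, and $\UST(G)$ consists of the added edges and independent uniform spanning trees of the cliques. Call clique $i$ short if the tree distance from $a_i$ to $b_i$ is at most $\sqrt{m_i}/4$. By \eqref{eq:clique} and Markov's inequality, with probability at least $3/4$ the short cliques account for at most half of $\sum_i\sqrt{m_i}$. On this event
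\begin{equation}\label{eq:chain}
\diam(\UST(G))\ge\frac18\sum_i\sqrt{m_i}\ge\frac{S(G)}{12}.
\end{equation}
Given $1\le d<n$, split $n$ vertices into $\lfloor n/(d+1)\rfloor$ cliques of size at least $d+1$. Then all degrees are at least $d$, and by \eqref{eq:chain} the diameter is at least $n/(24\sqrt d)$ with probability at least $3/4$.

\paragraph{Regular graphs.} Let $d,k\ge2$ and take $m_i=d+1$ above. Delete all the edges $a_ib_i$ and add the edge $b_ka_1$. This gives a connected $d$-regular graph on $n=k(d+1)$ vertices, made of $k$ blocks linked in a cycle. Counting edges shows that a spanning tree either omits exactly one link and is connected in every block, or contains every link and is connected in all blocks but one. Condition on the exceptional link or block. Then the tree contains a path that crosses $k-1$ consecutive blocks. The lengths of the crossings are independent, and each has the law of $R_{d+1}$ conditioned to be at least $2$. The argument for \eqref{eq:chain} shows that with probability at least $3/4$ the diameter is at least $(k-1)\sqrt{d+1}/8$, which is of order $n/\sqrt d$.

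\paragraph{The upper bound in Corollary \ref{cor:dense}.} Fix $\delta\in(0,1)$ and $\eps\in(0,1/3]$, and let $n$ be large. For the chain of cliques with $d=\lceil\delta n\rceil$, the diameter is at least $\sqrt{n/\delta}/25$ with probability at least $3/4>\eps$. For $K_n$, by \eqref{eq:clique} the diameter is at least $\sqrt{n\log(1/\eps)}$ with probability at least $\sqrt\eps-o(1)>\eps$. One of these two graphs matches the upper bound up to a universal factor. The second also shows that the Gaussian tail in Theorem \ref{thm:main} cannot be improved.

\paragraph{The lower bound in Corollary \ref{cor:dense}.} We use the following consequence of the theorem of Archer and Shalev \cite[Theorem 1.1]{AS24}. Suppose that $G_n$ has $n$ vertices and linear minimal degree, and that $G_n$ converges to a connected graphon $W$. Then $\sqrt{\alpha_W/n}\,\diam(\UST(G_n))$ converges in law to the diameter of the Brownian continuum random tree, where
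\[
\alpha_W=\frac{\int_0^1\big(\int_0^1W(x,y)\,dy\big)^2dx}{\big(\int_0^1\int_0^1W(x,y)\,dx\,dy\big)^2}.
\]
The limiting diameter is at most $4e^*$, where $e^*$ is the maximum of a standard Brownian excursion \cite{Ald93}, and by \cite{Chu76,Ken76},
\[
\pr(e^*\le s)=\sqrt2\,\pi^{5/2}s^{-3}\sum_{j\ge1}j^2e^{-\pi^2j^2/(2s^2)} .
\]
For $s=\sqrt{5/\log(1/\eps)}\le\sqrt5$, the term $j=1$ alone shows that this probability exceeds $\eps$.

If $\delta\le1/3$, let $G_n$ be the complete bipartite graph with parts of sizes $\lceil\delta n\rceil$ and $n-\lceil\delta n\rceil$, for which $\alpha_W=1/(4\delta(1-\delta))$. If $\delta>1/3$, let $G_n=K_n$, for which $\alpha_W=1$. In both cases $\alpha_W\ge1/(4\delta)$, and all degrees are at least $\delta n$ when $n$ is large. Since $8\sqrt5<18$, we conclude that for all large $n$,
\[
\pr\left(\diam(\UST(G_n))\le18\sqrt{\frac{\delta n}{\log(1/\eps)}}\right)>\eps .
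\]

\end{document}
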